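# Explicit Harish-Chandra series for the Koornwinder operator in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find explicit multiple basic hypergeometric series for the asymptotically free eigenfunction of Koornwinder's operator of type $BC_n$, for all $n$, all six parameters and generic eigenvalues. One is an $n^2$-fold formal series, the analogue of the Noumi–Shiraishi series of type $A$. A second series converges, and is the Ismail–Rahman ${}_8W_7$ when $n=1$. We deduce a Jacobi–Trudi type formula for Koornwinder polynomials of arbitrary shape. We also prove the two conjectures of Hoshino, Noumi and Shiraishi on type $B_2$.

## 1. Introduction

### 1.1. The problem

Let $q,t,a,b,c,d$ be indeterminates. Put
$$\sigma=\frac q{abcd},\qquad V(u)=\frac{1-tu}{1-u},\qquad (w)_r=(w;q)_r\quad(r\in\mathbb Z\cup\{\infty\}).$$
Several arguments, or an exponent $\pm$ in an argument, indicate a product. Koornwinder's operator is
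$$D=\sum_{i=1}^n \Big(A_i(x)(T_{q,x_i}-1)+A_i(x^{-1})(T_{q,x_i}^{-1}-1)\Big),$$
$$A_i(x)=\frac{(1-ax_i)(1-bx_i)(1-cx_i)(1-dx_i)}{(1-x_i^2)(1-qx_i^2)}\prod_{j\ne i}V(x_ix_j^{\pm}).$$

Let $z=(x_1/x_2,\dots,x_{n-1}/x_n,x_n)$. Define $s(\lambda)$ by $s_i=t^{i-n}q^{-\lambda_i}$, and put $E(s)=t^{n-1}\sum_i(s_i+1/(\sigma s_i))$. Regard $s$ as indeterminate and $x^{-\lambda}$ as a formal symbol. There is a unique power series $F=F_n(x;s\,|\,a,b,c,d)$ in $z$, with constant term $1$, such that
$$D(x^{-\lambda}F)=\big(E(s)-E(s(0))\big)\,x^{-\lambda}F.$$
This is the *Harish-Chandra series*, or asymptotically free eigenfunction. When $\lambda$ is a partition, $x^{-\lambda}F$ is the monic Koornwinder polynomial $K_\lambda$. The problem is to write $F$ down.

### 1.2. Previous results

In type $A$ the problem was solved by Noumi and Shiraishi [NS]. For the Koornwinder operator, the existence and analytic theory of $F$ are known [LeS, St], but the coefficients are given only recursively.

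For $n=1$ there are the ${}_8W_7$ of Ismail and Rahman [IR] and the fourfold series of Hoshino, Noumi and Shiraishi [HNS]. From their series, the authors of [HNS] obtained the one-row polynomials and proved conjectures of Lassalle [L1]. They showed that a formula for $F_m$ would give the polynomials with $m$ rows, and they conjectured a formula in type $B_2$. Related results treat one column [HS], two rows in type $C$ [L2], and the $q$-Toda limit of type $B$ [HOS].

For the polynomials $K_\lambda$, general combinatorial formulas are known [O, DE, CGR]. Rains [R1, R2] found their connection coefficients and a quasi-branching rule.

I know of no formula for $F_n$ with general parameters for any $n\ge2$, and of no proof of the $B_2$ conjectures. Such a series is the missing member of the $C^\vee C_n$ "triad" of series, polynomials and Baker–Akhiezer functions considered in [BMP]. In November 2026, Bishler [B] wrote that the plan to construct this triad "seems unlikely to be realized".

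### 1.3. New results

Let $\mathbb N=\{0,1,\dots\}$. For a vector $k$ put $|k|=\sum_j k_j$ and
$$[w_1,\dots,w_r]_k=\prod_i\prod_j(w_is_j)_{k_j}.$$
For vectors $p,s$ of equal length put
$$\chi_p(s)=\prod_j\frac{(t)_{p_j}}{(q)_{p_j}}\prod_{i<j}\frac{(ts_i/s_j,\ q^{1-p_j}s_i/(ts_j))_{p_i}}{(qs_i/s_j,\ q^{-p_j}s_i/s_j)_{p_i}},$$
$$h_p(s;\sigma)=\frac{\chi_p(s)}{\prod_j(q\sigma s_j^2,\ q^{p_j}t\sigma s_j^2)_{p_j}}\prod_{i<j}\frac{(t\sigma s_is_j,\ q^{1+p_j}\sigma s_is_j)_{p_i}}{(q\sigma s_is_j,\ q^{p_j}t\sigma s_is_j)_{p_i}}.$$

For $k\in\mathbb N^n$ let $\mathcal L(k)$ be the finite set of integer arrays $L=(l_{ij})_{1\le i\le j\le n}$ with
$$k_j=l_{1j}\ge l_{2j}\ge\dots\ge l_{jj}\ge l_{j+1,j}:=0.$$
Put $p_{ij}=l_{ij}-l_{i+1,j}$, $\ p^{(i)}=(p_{ij})_{j\ge i}$ and $s^{(i)}=(q^{l_{i+1,j}}s_j)_{j\ge i}$. Define
$$W_L=\prod_{i\le j}t^{l_{i+1,j}}\frac{(s_j/s_i,\ q\sigma s_is_j/t)_{l_{i+1,j}}}{(ts_j/s_i,\ q\sigma s_is_j)_{l_{ij}}},$$
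$$B_k(s;\sigma)=\prod_j(-s_j)^{-k_j}q^{-\binom{k_j}2}\sum_{L\in\mathcal L(k)}W_L\prod_i\chi_{p^{(i)}}(s^{(i)}),$$
$$m_k(s;\sigma,v)=\sum_{L\in\mathcal L(k)}W_L\prod_i h_{p^{(i)}}(s^{(i)};\sigma vt^{-i})\prod_{i\le j}\big(vt^{1-i}s^{(i)}_j/s_i,\ qvt^{-i}\sigma s_is^{(i)}_j\big)_{p_{ij}}.$$
In each summand, the denominators $(t)_{l_{jj}}$ of $W_L$ cancel against numerators of $\chi$.

For $\theta=(\theta_{ij})_{1\le i<j\le n}$ with entries in $\mathbb N$, put $u_{ij}=q^{-\theta_{1j}-\dots-\theta_{i-1,j}}u_j$ for $i\le j\le n$, and $u_{i,n+1}=t$. Let $g(x;u)=(qux/a)_\infty/(ax/u)_\infty$, and define
$$\psi_\theta(u)=\prod_{i<j}\left(\prod_{r=i}^{j-1}\frac{(tu_{ir}/u_{ij})_{\theta_{ij}}}{(qu_{ir}/u_{ij})_{\theta_{ij}}}\prod_{r=i+1}^{j}\frac{(qu_{i+1,r}/(tu_{ij}))_{\theta_{ij}}}{(u_{i+1,r}/u_{ij})_{\theta_{ij}}}\right),$$
$$J(x;u)=\sum_\theta\psi_\theta(u)\prod_{i<j}(x_i/x_j)^{\theta_{ij}}\prod_{i\le j}\frac{g(x_i;u_{ij})}{g(x_i;u_{i+1,j+1}/t)}.$$

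**Theorem 1 (the $n^2$-fold series).** As formal power series in $z$,
$$F_n(x;s\,|\,a,b,c,d)=\sum_{k\in\mathbb N^n}a^{|k|}\Big[1,\frac q{ab},\frac q{ac},\frac q{ad}\Big]_kB_k(s;\sigma)\,x^kJ(x;q^ks).$$

There are $n^2$ summation indices $l_{ij},\theta_{ij}$, as many as the positive roots of $B_n$, and every summand is a product. Each coefficient of $F_n$ is therefore an explicit finite sum of products.

**Theorem 2 (change of one parameter).** For a further parameter $e$,
$$F_n(x;s\,|\,a,b,c,d)=\sum_{k\in\mathbb N^n}\Big(\frac qd\Big)^{|k|}\Big[1,\frac q{ab},\frac q{ac},\frac q{bc}\Big]_km_k(s;\sigma,d/e)\,x^kF_n(x;q^ks\,|\,a,b,c,e).$$

A prime on a vector will denote omission of its last coordinate. We set $F_0=1$.

**Theorem 3 (a convergent series).** With $\sigma_*=qx_n/(abc)$,
$$\begin{aligned}F_n(x;s\,|\,a,b,c,1/x_n)={}&\frac{(qx_ns_n/a,\ qx_ns_n/b,\ qx_ns_n/c,\ q\sigma_*s_n)_\infty}{(qx_n/a,\ qx_n/b,\ qx_n/c,\ q\sigma_*s_n^2)_\infty}\sum_{\theta\in\mathbb N^{n-1}}\prod_{i<n}\Big(\frac{qx_i}{tx_n}\Big)^{\theta_i}\\
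&\times\frac{[qx_n/a,\ qx_n/b,\ qx_n/c,\ q\sigma_*,\ t\sigma_*s_n,\ t/s_n]_\theta}{[q\sigma_*s_n,\ q/s_n]_\theta}\,h_\theta(s';\sigma_*)\\
&\times F_{n-1}(x';tq^\theta s'\,|\,a,b,c,t/x_n).\end{aligned}\tag{1}$$
For $r=n,\dots,1$, apply Theorem 2 in rank $r$ with $e=1/x_r$, followed by (1) in rank $r$. This writes $F_n(x;s\,|\,a,b,c,d)$ as a multiple series of explicit products.

Suppose that $0<|q|<1$, that the other parameters and the $s_i$ are nonzero complex numbers, that $s_i/s_j,\ ts_i/s_j\notin q^{\mathbb Z}$ for $i\ne j$, and that $\sigma s_is_j\notin q^{\mathbb Z}$ for all $i,j$. Then this series converges absolutely and uniformly near $z=0$.

For $n=1$ the series is the prefactor in (1) times
$${}_8W_7(\sigma_*s^2;\,dx,\,s,\,qs/ab,\,qs/ac,\,qs/bc;\,q,\,qx/d).$$

Define $G_r(x)$ by $\sum_rG_r u^r=\prod_{i=1}^n(tux_i^\pm)_\infty/(ux_i^\pm)_\infty$, with $G_r=0$ for $r<0$. Let $b_\lambda(q,t)=Q_\lambda/P_\lambda$ be Macdonald's constant [M, VI.6].

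**Theorem 4 (Jacobi–Trudi formula for all shapes).** Let $\lambda$ have at most $m\le n$ parts. Put $\nu_i=\lambda_{m+1-i}$, $\ \hat s_i=q^{1-\nu_i}t^{m-i-n}$ and $\rho=(q/t)^{1/2}$. Let $\hat F_m$ be the series of Theorem 1 with $(t,a,b,c,d)$ replaced by $(q/t,\rho a,\rho b,\rho c,\rho d)$. Write
$$\prod_{i\le j}(1-y_iy_j)\prod_{i<j}(1-y_i/y_j)\,\hat F_m(y;\hat s)=\sum_\beta C_\beta y^\beta .$$
Then, with a finite sum on the right,
$$b_\lambda(q,t)\,K_\lambda(x)=\sum_\beta\rho^{-|\beta|}C_\beta\,G_{\nu_1-\beta_1}(x)\cdots G_{\nu_m-\beta_m}(x).$$

This extends the one-row expansions of [L1, HNS] to all shapes. In type $A$ such expansions are due to Lassalle and Schlosser [LaS].

**Theorem 5.** Conjectures 6.1 and 6.2 of [HNS] on type $B_2$ are true.

The conjectures are restated in Section 7. Our numbering of [HNS] follows its arXiv version.

At the parameter values where Chalykh's Baker–Akhiezer function exists [C], uniqueness identifies it, up to normalization, with $x^{-\lambda}F$. So Theorem 1 also gives its coefficients, and the series has both reductions required of a triad. In the Baker–Akhiezer case the truncation is not visible term by term.

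**Sources of the methods.** Theorem 1 comes from re-indexing Okounkov's formulas from the top weight and continuing in $\lambda$. The Noumi–Shiraishi series is related to Macdonald's tableau formula in the same way. The polynomial cases of Theorem 2 and of (1), and the Jackson-type sum (14) below, go back to Rains [R1, R2]. We prove the forms we need directly. The residue identity in Section 4 is a form of the kernel identity of [KNS].

## 2. Preliminaries

### 2.1. Specialization and continuation

Write $F=\sum c_\beta(s)x^\beta$. The eigenvalue equation expresses $(E(s)-E(q^\beta s))c_\beta$ through coefficients of lower degree in $z$. So $F$ is symmetric in $a,b,c,d$. It is regular, and remains the unique solution, under any specialization that keeps these differences nonzero for $\beta\ne0$. Two such specializations are:

* any nonzero values of $t,a,b,c,d$, with $s$ indeterminate;
* $s_i=q^{a_i}t^{b_i}$ with distinct $b_i$, when $q,t,\sigma$ remain algebraically independent.

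In particular $F(x;s(\lambda))=x^\lambda K_\lambda$. Dividing the recursion by $d$ shows that the $c_\beta$ are also regular at $1/d=0$. This defines the left side of (1).

**Continuation principle.** Consider two series in $z$ with coefficients rational in $s$. Suppose that, for each $N$, they agree up to degree $N$ at $s=s(\lambda)$ whenever all gaps $\lambda_i-\lambda_{i+1}$ are large enough, where $\lambda_{n+1}=0$. Then they are equal, because these points are Zariski dense.

### 2.2. Known formulas

We use the following results, which are surveyed in [K]. Let $\delta=(n-1,\dots,0)$, $\ \alpha=\sigma^{-1/2}$ and $\langle x;u\rangle=x^{-1}(1-ux)(1-x/u)$. Okounkov's interpolation polynomials [O] are
$$P^*_\mu(x;a)=\sum_T\psi_T\prod_{(i,j)\in\mu}\big\langle x_{T(i,j)};\,aq^{j-1}t^{n+1-i-T(i,j)}\big\rangle.\tag{2}$$
Here $T$ runs over fillings of $\mu$ by $1,\dots,n$ that decrease weakly along rows and strictly down columns. The weight $\psi_T$ is the product, over the horizontal strips $\mu/\nu$ of $T$, of Macdonald's weights
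$$\psi_{\mu/\nu}=\prod_{i\le j}\frac{f(q^{\nu_i-\nu_j}t^{j-i})f(q^{\mu_i-\mu_{j+1}}t^{j-i})}{f(q^{\mu_i-\nu_j}t^{j-i})f(q^{\nu_i-\mu_{j+1}}t^{j-i})},\qquad f(u)=\frac{(tu)_\infty}{(qu)_\infty}.$$

Okounkov's binomial formula is
$$K_\lambda(x)=\sum_{\mu\subseteq\lambda}\frac{P^*_\mu(\alpha t^\delta q^\lambda;\alpha)}{P^*_\mu(\alpha t^\delta q^\mu;\alpha)}\,\frac{K_\lambda(at^\delta)}{K_\mu(at^\delta)}\,P^*_\mu(x;a).\tag{3}$$

The evaluation formula [vD, Sa] is
$$K_\lambda(at^\delta)=\prod_j\frac{(t^{n-j}\alpha^2,t^{n-j}ab,t^{n-j}ac,t^{n-j}ad)_{\lambda_j}}{(at^{n-j})^{\lambda_j}(t^{2n-2j}\alpha^2)_{2\lambda_j}}\prod_{i<j}\frac{(t^{2n-i-j+1}\alpha^2)_{\lambda_i+\lambda_j}(t^{j-i+1})_{\lambda_i-\lambda_j}}{(t^{2n-i-j}\alpha^2)_{\lambda_i+\lambda_j}(t^{j-i})_{\lambda_i-\lambda_j}}.\tag{4}$$
Since $(w)_N/(w)_{N-k}=(-wq^N)^kq^{-\binom{k+1}2}(q^{1-N}/w)_k$, it gives, for $s=s(\lambda)$,
$$\frac{K_\lambda(at^\delta)}{K_{\lambda-k}(at^\delta)}=\Big[q\sigma,\frac q{ab},\frac q{ac},\frac q{ad}\Big]_k\prod_j\frac{(at^{n-j})^{k_j}}{(q\sigma s_j^2)_{2k_j}}\prod_{i<j}\frac{(q\sigma s_is_j/t)_{k_i+k_j}(qs_i/(ts_j))_{k_i-k_j}}{(q\sigma s_is_j)_{k_i+k_j}(qs_i/s_j)_{k_i-k_j}}.\tag{5}$$

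Finally, duality [vD, Sa] gives a Pieri formula. Put $\omega(x)=\sum_i(x_i+x_i^{-1})$ and $\tilde K_\lambda=K_\lambda/K_\lambda(dt^\delta)$. Let $A_i^*$ be $A_i$ with parameters $(\alpha,ad/\alpha,bd/\alpha,cd/\alpha)$, and let $\varepsilon_i$ be the unit vectors. If all gaps of $\lambda$ are positive and $y=s(\lambda)/\alpha$, then
$$dt^{n-1}\big(\omega(x)-\omega(dt^\delta)\big)\tilde K_\lambda=\sum_i\Big(A_i^*(y^{-1})(\tilde K_{\lambda+\varepsilon_i}-\tilde K_\lambda)+A_i^*(y)(\tilde K_{\lambda-\varepsilon_i}-\tilde K_\lambda)\Big).\tag{6}$$

## 3. Proof of Theorem 1

Fix a degree $N$, and let the gaps of $\lambda$ be large compared with $N$. Put $s=s(\lambda)$, $\ \mu=\lambda-k$ and $u=q^ks$. We identify the factors of (3) in turn.

**The interpolation polynomial.** For a tableau $T$ of shape $\mu$, let $\nu_{ij}$ be the number of entries $\ge i$ in row $j-i+1$, with $\nu_{i,n+1}=0$. The tableau is determined by the numbers $\theta_{ij}=\nu_{i+1,j}-\nu_{ij}\ge0$, $\ i<j$. If $|k|\le N$, every $\theta$ with entries at most $N$ occurs.

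We have $u_{ij}=t^{j-n}q^{-\nu_{ij}}$. The identity $f(q^{-r}w)/f(w)=(t/q)^r(q/(tw))_r/(1/w)_r$ gives $\psi_T=\psi_\theta(u)$. The entries equal to $i$ in row $j-i+1$ contribute
$$\prod_{r=\nu_{i+1,j+1}}^{\nu_{ij}-1}\langle x_i;at^{n-j}q^r\rangle=x_i^{\nu_{i+1,j+1}-\nu_{ij}}\frac{g(x_i;u_{ij})}{g(x_i;u_{i+1,j+1}/t)}.\tag{7}$$
The monomials in (7) multiply to $x^{-\mu}\prod(x_i/x_j)^{\theta_{ij}}$. So terms with $|k|>N$ do not contribute to $x^\lambda K_\lambda$ up to degree $N$. For the others, $x^\lambda P^*_\mu(x;a)=x^kJ(x;q^ks)$ up to degree $N$.

**The binomial coefficient.** In (7) take $a=\alpha$ and $x=\alpha t^\delta q^\lambda$. Suppose that $\nu_{jj}>\lambda_j$ for some $j$, and take the largest such $j$. Then $\nu_{j+1,j+1}\le\lambda_j<\nu_{jj}$, so (7) vanishes for the pair $(j,j)$.

The remaining tableaux correspond to the arrays $l_{ij}=\lambda_j-\nu_{ij}$ in $\mathcal L(k)$, with $\theta_{ij}=p_{ij}$. By the same argument, only $\theta=0$ contributes to $P^*_\mu(\alpha t^\delta q^\mu;\alpha)$.

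Put $s_{n+1}=t$ and $k_{n+1}=l_{i,n+1}=0$. Dividing the corresponding products (7), we find that $L$ contributes the following to the first fraction in (3):
$$\begin{aligned}\psi_\theta(u)&\prod_i\Big(\frac{t^{i-n}}{u_i}\Big)^{k_i}\prod_{i<j}\Big(\frac{s_i}{s_j}\Big)^{p_{ij}}\prod_{i\le j}\frac{(s_i/s_j)_{-l_{ij}}\,(ts_i/s_{j+1})_{k_i-k_{j+1}}}{(s_i/s_j)_{k_i-k_j}\,(ts_i/s_{j+1})_{-l_{i+1,j+1}}}\\
&\times\prod_{i\le j}\frac{(q\sigma s_is_j)_{k_i+k_j}\,(q\sigma s_is_{j+1}/t)_{l_{i+1,j+1}}}{(q\sigma s_is_j)_{l_{ij}}\,(q\sigma s_is_{j+1}/t)_{k_i+k_{j+1}}}.\end{aligned}$$

**Simplification.** Multiply this by (5). The factors containing $\sigma$ reduce to those of $W_L$. The factors $(ts_i/s_{n+1})_{k_i}$ give $[1]_k$.

Fix $i<j$ and put $r=s_i/s_j$. The rule $(q^Aw)_B=(w)_{A+B}/(w)_A$ gives two telescoping identities:
$$(w)_{k_i-k_j}\prod_{h\le i}(q^{l_{hi}-l_{hj}}w)_{p_{hj}}=(w)_{-l_{i+1,j}}\prod_{h\le i}(q^{l_{h+1,i}-l_{h+1,j}}w)_{p_{hi}},$$
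$$(w)_{k_i-k_j}\prod_{h<i}(q^{l_{h+1,i}-l_{hj}}w)_{p_{hj}}=(w)_{-l_{ij}}\prod_{h\le i}(q^{l_{h+1,i}-l_{hj}}w)_{p_{hi}}.$$
Use the first with $w=tr,\,qr$ and the second with $w=qr/t,\,r$. The factors depending on $r$ become the $(i,j)$ factors of $\prod_h\chi_{p^{(h)}}(s^{(h)})$, multiplied by
$$r^{p_{ij}}\frac{(qr/t)_{-l_{ij}}}{(qr)_{-l_{i+1,j}}}=(-1)^{p_{ij}}\,t^{l_{ij}}\,q^{\binom{l_{ij}}2-\binom{l_{i+1,j}}2}\frac{(1/r)_{l_{i+1,j}}}{(t/r)_{l_{ij}}}.$$

For each $j$ there remain the factor $(a/u_j)^{k_j}$, the factors $\prod_{i<j}(q/t)^{p_{ij}}(t)_{p_{ij}}/(q)_{p_{ij}}$ from $\psi_\theta$, and
$$(1)_{-l_{jj}}=(-q)^{l_{jj}}q^{\binom{l_{jj}}2}/(q)_{l_{jj}}.$$
For this $j$, the signs and powers multiply to $(-a/s_j)^{k_j}q^{-\binom{k_j}2}\prod_{i<j}t^{l_{i+1,j}}$.

Hence the coefficient of $P^*_\mu$ in (3) is $a^{|k|}[1,q/ab,q/ac,q/ad]_kB_k(s;\sigma)$. The continuation principle completes the proof. ∎

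## 4. Proof of Theorem 2

For series $f=\sum f_\beta(s)x^\beta$ and $g$, define
$$f\star g=\sum_\beta f_\beta(s)\,x^\beta g(x;q^\beta s).$$
This product is associative, and power series in $z$ with constant term $1$ are invertible. Write $F^{(d)}=F(x;s\,|\,a,b,c,d)$. We must compute $F^{(d)}\star(F^{(e)})^{-1}$, where the inverse is taken for $\star$. We first treat $d=te$ and then reduce the general case to it.

### 4.1. The Pieri equation

Put $\tau=t^{1/2}$, $\ \hat t=q/t$, $\ y=s/\alpha$, and
$$\phi(u)=(1-\alpha u)(1-adu/\alpha)(1-bdu/\alpha)(1-cdu/\alpha),\qquad\phi^\vee(u)=\frac{q^3u^4}{d^2}\phi\Big(\frac1{qu}\Big),$$
$$Z(r)=\frac{(1-tr)(1-\hat tr)}{(1-r)(1-qr)}=Z\Big(\frac1{qr}\Big),\qquad\Omega(\xi;y)=t^{-n}\prod_jV(\xi y_j^\pm).$$
The leading coefficient of $\phi$ is $qd^2$. Sums over $\xi$ run over $\pm q^{-1/2}$. For these $\xi$, the function $\Omega$ is unchanged by $t\mapsto\hat t$.

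Combine (6) with (5), in which $a$ and $d$ are interchanged. By the continuation principle,
$$F\star\omega=\mathcal P\star F,\qquad\mathcal P=p^0+\sum_i(p_i^-x_i^{-1}+p_i^+x_i),\tag{8}$$
where
$$p_i^-=\prod_{j<i}Z(y_j/y_i),\qquad p_i^+=\frac{\phi(y_i)\phi^\vee(y_i)\prod_{j\ne i}Z(y_iy_j)\prod_{j>i}Z(y_i/y_j)}{(1-y_i^2)(1-qy_i^2)^2(1-q^2y_i^2)}.$$
The constant term is $p^0=\omega(dt^\delta)-A^*/(dt^{n-1})$, with $A^*=\sum_i(A^*_i(y)+A_i^*(y^{-1}))$.

The residue theorem for
$$\frac{\phi(u)\prod_jV(uy_j^\pm)}{(1-qu^2)(1-tu^2)}\frac{du}u$$
gives
$$(1-t)A^*=1-d^2t^{2n-1}-\frac{t^n(\phi(1/\tau)+\phi(-1/\tau))}{2(1-q/t)}-\frac{t^n\sum_\xi\phi(\xi)\Omega(\xi;y)}{2(1-t/q)}.$$
Since $dt^{n-1}(1-t)\omega(dt^\delta)=(1+d^2t^{n-1})(1-t^n)$, it follows that
$$p^0=\frac{t}{2d(1-t)(1-t/q)}\sum_\xi\phi(\xi)\big(\Omega(\xi;y)-1\big).\tag{9}$$

### 4.2. The case $d=te$

**Lemma.** If $d=te$, then $F^{(d)}=M\star F^{(e)}$, where $M=\sum_{k\in\mathbb N^n}M_k(s)x^k$ and
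$$M_k=(q/d)^{|k|}[1,q/ab,q/ac,q/bc]_k\,h_k(s;\sigma).$$

*Proof.* Bars refer to the parameters $(a,b,c,e)$. Thus $\alpha=\tau\bar\alpha$ and $\phi(u)=\bar\phi(\tau u)$. We first prove $\mathcal P\star M=M\star\bar{\mathcal P}$. This says that, for all $k\in\mathbb Z^n$,
$$\begin{aligned}&p^0(s)M_k(s)+\sum_i\Big(p_i^+(s)M_{k-\varepsilon_i}(q^{\varepsilon_i}s)+p_i^-(s)M_{k+\varepsilon_i}(q^{-\varepsilon_i}s)\Big)\\
&\quad=M_k(s)\bar p^0(q^ks)+\sum_i\Big(M_{k+\varepsilon_i}(s)\bar p_i^-(q^{k+\varepsilon_i}s)+M_{k-\varepsilon_i}(s)\bar p_i^+(q^{k-\varepsilon_i}s)\Big).\end{aligned}\tag{10}$$

*Step 1: extension to complex $k$.* The elementary identity
$$\frac{(q^{1-\nu}r/t)_\mu}{(q^{-\nu}r)_\mu}=\Big(\frac qt\Big)^\nu\frac{(t/r)_\nu\,(qr/t)_{\mu-\nu}}{(q/r)_\nu\,(r)_{\mu-\nu}}\tag{11}$$
gives
$$h_k=\prod_j\frac{\hat t^{\,(j-1)k_j}}{(ty_j^2)_{2k_j}}\prod_{i,j}\frac{(ty_iy_j^\pm)_{k_i}}{(qy_iy_j^\pm)_{k_i}}\prod_{i<j}\frac{(qy_iy_j)_{k_i+k_j}(\hat ty_i/y_j)_{k_i-k_j}}{(ty_iy_j)_{k_i+k_j}(y_i/y_j)_{k_i-k_j}}.\tag{12}$$
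Give the parameters generic numerical values with $0<q<1$. Define $M_k$ for complex $k$ by (12), using $(u)_\kappa=(u)_\infty/(q^\kappa u)_\infty$. It is holomorphic near $\mathbb Z^n$. It vanishes on $\mathbb Z^n\setminus\mathbb N^n$ because of the factors $1/(q)_{k_i}$. So it suffices to prove (10), divided by $M_k(s)$, for generic complex $k$.

*Step 2: the individual terms.* Put $w=\tau q^ky=q^ks/\bar\alpha$. For a quartic $f$ define
$$U_i^+(f;w,y)=\frac{f(w_i)}{(1-w_i^2)(1-qw_i^2)}\prod_{j\ne i}\frac{1-\hat tw_iw_j^\pm}{1-w_iw_j^\pm}\prod_j\frac{1-\tau w_iy_j^\pm}{1-qw_iy_j^\pm/\tau}.$$
Let $U_i^-$ be the same with $w_i$ inverted, and let $S=\sum_i(U_i^++U_i^-)$. We claim that the four summands of (10), divided by $M_k(s)$, are in order
$$eU_i^+(\phi^\vee;y,w),\quad eU_i^-(\phi^\vee;y,w),\quad \frac{\hat t}eU_i^+(\bar\phi;w,y),\quad\frac{\hat t}eU_i^-(\bar\phi;w,y).$$

The third is read off from (12).

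For the first, note that $M_k(s)$ is a product of a function of $y$, a function of $w$, an exponential in $k$, and
$$\prod_{i,j}(qw_iy_j^\pm/\tau)_\infty/(\tau w_iy_j^\pm)_\infty .$$
The shift $(k,s)\mapsto(k-\varepsilon_i,q^{\varepsilon_i}s)$ fixes $w$. It multiplies this double product by $\hat t^{\,n}\prod_j(1-\tau y_iw_j^\pm)/(1-qy_iw_j^\pm/\tau)$. So the claim holds up to a factor independent of $k$. That factor is $1$, as we see at $k=\varepsilon_i$ from
$$M_{\varepsilon_i}=\frac{\hat t}e\,\frac{(1-t)\,\phi(y_i)\prod_{j>i}Z(y_i/y_j)}{(1-q)(1-qy_i^2)(1-qty_i^2)}.$$

The second and fourth follow from the first and third by reversing the shift, because the definitions give
$$p_i^+(q^{-\varepsilon_i}s)\,p_i^-(s)=e^2\,U_i^+(\phi^\vee;q^{-\varepsilon_i}y,w)\,U_i^-(\phi^\vee;y,w),$$
$$\bar p_i^+(q^{k-\varepsilon_i}s)\,\bar p_i^-(q^ks)=(\hat t/e)^2\,U_i^+(\bar\phi;q^{-\varepsilon_i}w,y)\,U_i^-(\bar\phi;w,y).$$
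Thus (10) becomes
$$eS(\phi^\vee;y,w)+p^0(s)=(\hat t/e)S(\bar\phi;w,y)+\bar p^0(q^ks).\tag{13}$$

*Step 3: residues.* For $f(0)=1$ let
$$\Theta(u;f;w,y)=\frac{f(u)}{(1-qu^2)(1-\hat tu^2)}\prod_j\frac{(1-\hat tuw_j^\pm)(1-\tau uy_j^\pm)}{(1-uw_j^\pm)(1-quy_j^\pm/\tau)}.$$
The residues of $\Theta\,du/u$ at $0$, at the $w_i^{\pm1}$ and at $\pm q^{-1/2}$ add up to
$$\mathcal R(f;w,y)=1-(1-\hat t)S(f;w,y)+\frac t{2(1-t)}\sum_\xi f(\xi)\Omega(\xi;w).$$
Substitution shows that $\Theta(\tau/(qu);\bar\phi;w,y)=(e^2/\hat t)\,\Theta(u;\phi^\vee;y,w)$. The involution $u\mapsto\tau/(qu)$ carries $0$, the $y_i^{\pm1}$ and $\pm q^{-1/2}$ to all the remaining poles. So the residue theorem gives
$$(e^2/\hat t)\,\mathcal R(\phi^\vee;y,w)=\mathcal R(\bar\phi;w,y).$$

Use (9) and $\phi(\xi)=t^2e^2\phi^\vee(\xi)/q$. Each side of the last equation is $e(1-t/q)$ times the corresponding side of (13), plus a constant. The two constants are
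$$\frac{te^2}q+\frac{\sum_\xi\bar\phi(\tau\xi)}{2(1-t)}\qquad\text{and}\qquad1+\frac{t\sum_\xi\bar\phi(\xi)}{2(1-t)}.$$
If $f_2$ is the coefficient of $u^2$ in $\bar\phi$, both equal $(1+t(f_2+e^2)/q)/(1-t)$. This proves (13), and hence (10).

*Step 4: uniqueness.* By (8) and (10), the series $\mathcal N=(F^{(d)})^{-1}\star M\star F^{(e)}$ commutes with $\omega$ under $\star$. Expand its coefficients as iterated Laurent series in $s$, so that $\mathcal N=\sum_\gamma s^\gamma\mathcal N_\gamma(x)$. Commutation means that $(\omega(q^\gamma x)-\omega(x))\mathcal N_\gamma=0$. Hence $\mathcal N$ is independent of $s$, and $M\star F^{(e)}=\mathcal N(x)F^{(d)}$.

Now put $s=s(0)$, where both series $F$ equal $1$. For $k\neq0$, the coefficient $M_k$ vanishes because of its factor $(s_n)_{k_n}\prod_{i<n}(ts_i/s_{i+1})_{k_i}$. The series $F^{(e)}(x;q^ks)$ are regular there by Section 2.1. Hence $\mathcal N=1$. ∎

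### 4.3. The general case

Series supported on $\mathbb N^n$ form a subalgebra under $\star$. The maps $f_k\mapsto w^{|k|}f_k$ and $f_k\mapsto[w]_kf_k$ are automorphisms of it.

Theorem 1 writes $F^{(d)}$ as the $\star$-product of an element of this subalgebra with $J$, and $J$ does not depend on $d$. So $F^{(d)}\star(F^{(e)})^{-1}$ is supported on $\mathbb N^n$. Its coefficient of $x^k$ is $a^{|k|}[1,q/ab,q/ac]_k$ times a rational function of $s$, $\sigma$, $v=d/e$ and $ad$.

Since $q/bc=\sigma ad$, we may write this coefficient as
$$(q/d)^{|k|}[1,q/ab,q/ac,q/bc]_k\,\tilde m_k,$$
where $\tilde m_k$ is a function of the same variables. By the symmetry $a\leftrightarrow b$, it is unchanged when $ad$ is replaced by $bd$. The quantities $\sigma,v,ad,bd$ are algebraically independent, so $\tilde m_k=\tilde m_k(s;\sigma,v)$. The Lemma says that $\tilde m_k(s;\sigma,t)=h_k(s;\sigma)$.

We can also pass from $\{c,d\}$ to $\{c,e\}$ in two steps: first change $c$ to $e$, then change $d$ to $c$. Comparing the two expansions gives
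$$\frac{[q/ac,q/bc]_k}{[q/ae,q/be]_k}\,\tilde m_k(s;\sigma,v)=\sum_{0\le l\le k}\Big(\frac dc\Big)^{|l|}\frac{[q/ad,q/bd]_l}{[q/ae,q/be]_l}\,\tilde m_l\Big(s;\sigma,\frac ce\Big)\,\tilde m_{k-l}\Big(q^ls;\frac{\sigma c}e,\frac dc\Big).\tag{14}$$

Put $c=d/t$. The quantity $bd$ is still independent of $s,\sigma,v$, and it occurs only in the brackets. So we may put $bd=qs_1$. Then $[q/bd]_l=0$ unless $l_1=0$, and we obtain
$$\tilde m_k(s;\sigma,v)=\sum_{\substack{0\le l\le k\\l_1=0}}t^{|l|}\frac{[1/s_1,\ q\sigma s_1/t]_l}{[t/s_1,\ q\sigma s_1]_k}\,\frac{[v/s_1,\ qv\sigma s_1/t]_k}{[v/s_1,\ qv\sigma s_1/t]_l}\,h_{k-l}(q^ls;\sigma v/t)\,\tilde m_l(s;\sigma,v/t).\tag{15}$$

Setting $z_1=0$ in the defining equation of $F_n$ shows that $F_n|_{z_1=0}=F_{n-1}(x_2,\dots,x_n;s_2,\dots,s_n)$. So, when $l_1=0$, the factor $\tilde m_l$ in (15) is the rank $n-1$ coefficient for $(l_2,\dots,l_n)$ and $(s_2,\dots,s_n)$.

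Iterating (15) now gives exactly the sum defining $m_k$. The successive vectors $k,l,\dots$ are the rows of $L$. ∎

## 5. Proof of Theorem 3

**The polynomial identity.** By (2), $P^*_\mu(x',d;d)$ equals $P^*_\mu(x';td)$ if $\mu_n=0$, and vanishes otherwise. Indeed, a tableau containing $n$ has $n$ in its corner box, which gives the factor $\langle d;d\rangle=0$.

Write
$$K_\lambda(x',d\,|\,a,b,c,d)=\sum_{\kappa_n=0}\gamma_{\lambda\kappa}K_\kappa(x'\,|\,a,b,c,td),$$
and put $N_\lambda=d^{-|\lambda|}\prod_j(t^{n-j}ad,t^{n-j}bd,t^{n-j}cd)_{\lambda_j}$. Expand both sides by (3) and (4), based at $d$ and at $td$ respectively. We find that $\gamma_{\lambda\kappa}$ is $N_\lambda/N_\kappa$ times a factor depending on $a,b,c,d$ only through $\sigma$.

Let $k=\lambda-\kappa$ and $s=s(\lambda)$. Up to a factor of the same kind, $N_\lambda/N_\kappa$ equals $d^{|k|}[q/ad,q/bd,q/cd]_k$. So it suffices to compute $\gamma_{\lambda\kappa}$ when $c=t/d$.

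In that case use the Lemma to change $c=t/d$ into $1/d$. At $s=s(\lambda)$ its coefficients vanish unless $k_i\le\lambda_i-\lambda_{i+1}$ for all $i$. So it expands $K_\lambda$ in the polynomials $K_\nu(x\,|\,a,b,1/d,d)$.

Now put $x_n=d$. If $\nu_n>0$, then $K_\nu$ vanishes, because $N_\nu/N_\mu$ contains the factor $(1)_{\nu_n}$ whenever $\mu_n=0$. If $\nu_n=0$, then (3) and (4) give, term by term,
$$K_\nu(x',d\,|\,a,b,1/d,d)=K_\nu(x'\,|\,a,b,t/d,td).$$
Since $q/ab=t\sigma$ when $c=t/d$, we conclude that, for general $c$,
$$\gamma_{\lambda\kappa}=\Big(\frac{qd}t\Big)^{|k|}\frac{[1,\ t\sigma,\ q/ad,\ q/bd,\ q/cd]_k}{[q/t]_k}\,h_k(s;\sigma).$$

Here $k=(\theta,\lambda_n)$ and $q^{k_n}s_n=1$. Separating the last coordinate gives
$$\gamma_{\lambda\kappa}=d^{\lambda_n}\frac{(qs_n/ad,\ qs_n/bd,\ qs_n/cd)_{\lambda_n}}{(q\sigma s_n^2)_{\lambda_n}}\Big(\frac{qd}t\Big)^{|\theta|}\frac{[q/ad,\ q/bd,\ q/cd,\ q\sigma,\ t\sigma s_n,\ t/s_n]_\theta}{[q\sigma s_n,\ q/s_n]_\theta}\,h_\theta(s';\sigma).$$

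**Continuation.** Put $d=1/x_n$, use the invariance of $K_\lambda$ under inversion of its last variable, and multiply by $x^\lambda$. The rank $n-1$ spectral vector of $\kappa$ is $tq^\theta s'$, and $(ws_n)_{\lambda_n}=(ws_n)_\infty/(w)_\infty$. We obtain (1) at $s=s(\lambda)$. The continuation principle gives (1) in general.

**Iteration.** All coefficients in Theorem 2 are regular at $(1/d,v)=(0,0)$, since $1/e=v/d$. In rank $n$ we substitute $v=dz_n$. In rank $r<n$ we substitute $1/d=x_{r+1}/t$ and $v=tz_r$. These are legitimate substitutions in formal power series.

**Convergence.** Consider a term of the iterated series, and let $N$ be the sum of all its indices $p_{ij}$ and $\theta_i$. The term is a monomial of degree at least $N$ in $z$, times $O(N)$ linear factors in the numerator and denominator, times $O(N)$ bounded scalars, times a fixed number of infinite products.

In rank $r$ the spectral variables have the form $t^{n-r}q^{N_j}s_j$ with $N_j\ge0$. Hence every factor that does not contain a ratio $s_i/s_j$ with $i\ne j$ involves only nonnegative powers of $q$. For small $z$ these factors are uniformly bounded. Those in denominators are uniformly bounded away from zero, by the hypothesis on $\sigma s_is_j$ or because they contain some $x_r$.

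The other factors pair off into quotients
$$\frac{1-c_1q^{\ell}s_i/s_j}{1-c_2q^{\ell}s_i/s_j},\qquad \ell\in\mathbb Z,\quad c_2\in\{1,t\},\quad c_1\text{ bounded}.$$
This is visible in $\chi$ and in (1). In $m_k$, pair $(s_j/s_i)_{l_{i+1,j}}(vt^{1-i}s_j^{(i)}/s_i)_{p_{ij}}$ with $(ts_j/s_i)_{l_{ij}}$. By hypothesis, these quotients are bounded uniformly in $\ell$.

So the term is at most $C^{N+1}(\max_i|z_i|)^N$ in absolute value, for a constant $C$. There are polynomially many terms for each $N$, and convergence follows. ∎

## 6. Proof of Theorem 4

The specialization $s=\hat s$ is allowed by Section 2.1. No denominator in Theorem 1 vanishes there, because each one containing $\hat s$ contains $\sigma$ or a nonzero power of $t$. The sum is finite, because all partial sums of $\beta$ are nonnegative and $\beta_i\le\nu_i$.

The reproduction formula [HNS, Theorem 6.1], which rests on [KNS], states the following. The coefficient of $y^\nu$ in
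$$\prod_{j=1}^m\Big(\sum_rG_r(x)(\rho y_j)^r\Big)\cdot\sum_\beta C_\beta y^\beta$$
is a scalar multiple of $K_\lambda(x)$, provided $\hat F_m$ is the Harish-Chandra series with the stated parameters. By Theorem 1 it is. So the right side of Theorem 4 is a multiple of $K_\lambda$, and it remains to find the scalar.

Take the homogeneous part of degree $|\lambda|$. For $K_\lambda$ this is the Macdonald polynomial $P_\lambda$, by (2) and (3). On the right only terms with $|\beta|=0$ contribute. The term $\beta=0$ gives Macdonald's $g_\lambda$. The others give multiples of $g_\mu$ with $\mu>\lambda$ in dominance order.

The $g_\mu$ are dual to the monomial symmetric functions [M, VI.2], so $g_\mu\in Q_\mu+\operatorname{span}\{Q_\eta:\eta>\mu\}$. The coefficient of $Q_\lambda$ is therefore $1$, and the scalar is $b_\lambda(q,t)$. ∎

## 7. Proof of Theorem 5

Let $n=2$ and $(a,b,c,d)=(q^{1/2},-q^{1/2},-1,T)$, so that $\sigma=1/T$. Then $D+(1+t)(1+tT)$ is the $B_2$ Macdonald operator of [HNS]. Put
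$$y_i=T^{-1/2}s_i,\qquad P=y_1y_2,\qquad R=y_1/y_2,\qquad A=TP/t,\qquad Y=Ty_2^2/t.$$
The variables $x_i,s_i$ of [HNS] are our $1/x_i,1/y_i$. Let
$$\varphi(u;r)=\sum_{\ell\ge0}\frac{(t,tr)_\ell}{(q,qr)_\ell}\Big(\frac{qu}t\Big)^\ell .$$

Conjecture 6.1 states that
$$F_2(x;s)=\sum_{m,\mu,\nu\ge0}H(m,\mu,\nu)\,x_1^{m+\mu}x_2^{m+\nu}\,\varphi(x_1/x_2;q^{\mu-\nu}R)\,\varphi(x_1x_2;q^{2m+\mu+\nu}TP),\tag{16}$$
where
$$\begin{aligned}H={}&\Big(\frac{q^2t}{T^2}\Big)^m\Big(\frac qT\Big)^{\mu+\nu}\frac{(q/t,\,T/t,\,T,\,TP,\,A,\,qP/t)_m\,(Ty_1^2,\,Ty_2^2)_{2m}}{(q,\,qy_1^2,\,qy_2^2,\,qR,\,q/R,\,qP)_m\,(TP,\,A)_{2m}}\\
&\times\frac{(q^mT,\ q^{2m}Ty_2^2,\ q^mTP,\ q/R)_\nu}{(q,\ q^{m+1}y_2^2,\ q^{2m}TP,\ q^{m+1}/R)_\nu}\\
&\times\frac{(q^mT,\ q^{2m}Ty_1^2,\ tR,\ q^{1-\nu}R/t,\ q^mTP,\ q^{2m+\nu+1}A)_\mu}{(q,\ q^{m+1}y_1^2,\ q^{m+1}R,\ q^{-\nu}R,\ q^{2m+1}A,\ q^{2m+\nu}TP)_\mu}.\end{aligned}$$
Here $m,\mu,\nu$ are the indices $n,\theta_3,\theta_2$ of [HNS], and the two series $\varphi$ are their sums over $\theta_1,\theta_4$.

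Conjecture 6.2 states that, at $s=s(\lambda)$, the product of $x^{-\lambda}$ and this series is the $B_2$ Macdonald polynomial. Here $\lambda$ is any dominant weight, integral or half-integral. (In [HNS] the leading monomial appears both in the definition of the series and in that conjecture. It should be counted once.)

**Reduction to $D_2$.** Apply Theorem 2 with $e=1$. For the new parameters, $D+(1+t)^2$ is the product of the two operators $V(u)T_{q,u}+V(1/u)T_{q,u}^{-1}$ in the variables $u=x_1/x_2$ and $u=x_1x_2$. Each has the standard rank-one series $\varphi$ as its Harish-Chandra series. Hence
$$F^{(1)}=\varphi(x_1/x_2;s_1/s_2)\,\varphi(x_1x_2;s_1s_2).$$
Also $[1,q/ab,q/ac,q/bc]_k=\prod_j(s_j^2)_{2k_j}$. So (16) follows once we prove, for all $i,j\ge0$,
$$\sum_{m=0}^{\min(i,j)}H(m,i-m,j-m)=(q/T)^{i+j}(Ty_1^2)_{2i}(Ty_2^2)_{2j}\;m_{(i,j)}(s;1/T,T).\tag{17}$$

**Both sides are terminating ${}_{10}W_9$ series.** Write
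$$\mathcal W(a_0;a_1,\dots,a_7)=\sum_{\ell\ge0}\frac{1-a_0q^{2\ell}}{1-a_0}\,q^\ell\prod_{r=0}^7\frac{(a_r)_\ell}{(qa_0/a_r)_\ell}.$$
On the left of (17), merge adjacent factorials, apply (11), and use
$$\frac{(w)_{i-m}}{(q)_{i-m}}=\frac{(w)_i}{(q)_i}\,\frac{(q^{-i})_m}{(q^{1-i}/w)_m}\Big(\frac qw\Big)^m.$$
The left side becomes $H(0,i,j)\,\mathcal W_1$, where
$$\mathcal W_1=\mathcal W(A;\ q/t,\ q^iTy_1^2,\ q^{-i},\ qP/t,\ T/t,\ q^jTy_2^2,\ q^{-j}).$$

On the right, $m_{(i,j)}$ is a single sum over $\ell=l_{22}$:
$$\frac{(T,\ qTy_1^2/t)_i\,(T/R,\ qA)_j}{(t,\ qy_1^2)_i\,(t/R,\ qP)_j}\sum_{\ell=0}^jt^\ell\frac{(1/R,\ qP/t,\ T/t)_\ell}{(q,\ qy_2^2,\ q^\ell Y,\ T/R,\ qA)_\ell}\,h_{(i,j-\ell)}(s_1,q^\ell s_2;1/t).$$
The last factor, divided by its value at $\ell=0$, equals
$$\Big(\frac qt\Big)^\ell(qY)_{2\ell}\,\frac{(q^{-j},\ q^jTy_2^2,\ q^iTP,\ qA,\ q/(tR),\ q^{-i}/R)_\ell}{(q^{1-j}/t,\ q^{j+1}Y,\ TP,\ q^{i+1}A,\ q^{1-i}/(tR),\ 1/R)_\ell}.$$
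So the right side of (17) is
$$H(0,i,j)\,\frac{(T/R,\ qy_2^2,\ t,\ qA)_j}{(qY,\ t/R,\ T,\ qP)_j}\,\mathcal W_2,$$
where
$$\mathcal W_2=\mathcal W(Y;\ q/(tR),\ q^iTP,\ q^{-i}/R,\ qP/t,\ T/t,\ q^jTy_2^2,\ q^{-j}).$$

**Bailey's transformation.** Put $\Lambda=qa_0^2/(a_1a_2a_3)$ and $a_6=\Lambda a_0q^{j+1}/(a_4a_5)$. Bailey's transformation [GR, (III.28)] is
$$\begin{aligned}\mathcal W(a_0;a_1,\dots,a_6,q^{-j})={}&\frac{(qa_0,\ qa_0/(a_4a_5),\ q\Lambda/a_4,\ q\Lambda/a_5)_j}{(qa_0/a_4,\ qa_0/a_5,\ q\Lambda/(a_4a_5),\ q\Lambda)_j}\\
&\times\mathcal W\Big(\Lambda;\frac{\Lambda a_1}{a_0},\frac{\Lambda a_2}{a_0},\frac{\Lambda a_3}{a_0},a_4,a_5,a_6,q^{-j}\Big).\end{aligned}$$
For $\mathcal W_2$ we have $\Lambda=A=RY$, and $a_6=q^jTy_2^2$ as required. Therefore
$$\mathcal W_2=\frac{(qY,\ t/R,\ T,\ qP)_j}{(T/R,\ qy_2^2,\ t,\ qA)_j}\,\mathcal W_1.$$
This proves (17), and hence Conjecture 6.1.

Finally let $s=s(\lambda)$ for a dominant weight $\lambda$ of $B_2$. Every denominator in (16) other than $(q)_r$ contains $T$ or a nonzero power of $t$, so each term is regular. The product of $x^\lambda$ and the Macdonald polynomial is a polynomial in $z$ with constant term $1$, and it satisfies the equation defining $F$. By the uniqueness in Section 2.1 it equals (16). This proves Conjecture 6.2. ∎
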